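\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\Gam}{\widehat\Gamma}

\title{Quasipolynomial Lower Bounds\\for Group-Theoretic Isomorphism Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a superpolynomial lower bound for the group-theoretic method of testing isomorphism of strings and hypergraphs under a permutation group.
We formalize the method as a proof system on cosets.
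It allows recursion along arbitrary subgroups, pruning by automorphisms, counting arguments and linear invariants, and it has an oracle for all quotient groups whose composition factors are alternating or embed in the symmetric group on $n^{9/10}$ points.
Every negative instance on $n$ points has a refutation of size $n^{O((\log n)^2)}$.
We construct instances that require size $n^{\Omega(\log n)}$.
This matches the running time of the fastest known algorithm, due to Hajiaghayi and JafariRaviz (2026).

The hard instances encode the equivalence of alternating forms of order $\Theta(k)$ on $\F_2^k$.
As an application of the construction, we reduce this problem to isomorphism of graphs with $2^{O(k\log k)}$ vertices.
So any isomorphism test for graphs running in time $n^{o(\log n/(\log\log n)^2)}$, whatever its method, would decide equivalence of forms of every order in time $2^{o(k^2)}$.
\end{abstract}

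\section{Introduction}

The fastest known algorithms for the Graph Isomorphism Problem (GI) solve a more general problem about permutation groups.
In the \emph{String Isomorphism Problem} we are given a group $G\le\Sym(\Omega)$ of degree $n$ and two colorings $x,y$ of $\Omega$, and we ask whether some element of $G$ maps $x$ to $y$.
Let $\Gam_d$ be the class of groups whose composition factors all embed in $S_d$.
Luks \cite{Luks} solved the problem in polynomial time for $G\in\Gam_d$ and fixed $d$.
Babai \cite{Babai} solved it in quasipolynomial time for all groups.
Grohe, Neuen and Schweitzer \cite{GNS} obtained time $n^{(\log d)^{O(1)}}$ for $\Gam_d$, and Neuen \cite{Neuen} extended this to hypergraphs with $m$ edges, in time $(n+m)^{(\log d)^{O(1)}}$.
Recently, Hajiaghayi and JafariRaviz \cite{HJ} reached $n^{O(\log d)}$ for strings, which is $n^{O(\log n)}$ in general.

These algorithms share one method.
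They maintain a coset that contains all isomorphisms, and they shrink it by branching over subgroups, solving invariant subsets recursively, and applying combinatorial refinement.
Can a better use of this method give polynomial time?

For purely combinatorial methods the answer is known to be no.
Cai, F\"urer and Immerman \cite{CFI} proved this for the Weisfeiler--Leman algorithm, and Neuen and Schweitzer \cite{NS} for individualization and refinement.
But their instances have color classes of bounded size, so Luks's algorithm solves them in polynomial time.
It is also clear that Luks's algorithm spends time $n^{\Theta(\log n)}$ when it enumerates $\GL(k,2)$ acting on $2^k$ points.
This only shows a weakness of that implementation: a string on $\F_2^k$ usually has statistics that refinement can exploit, a symmetric string allows pruning, and other subgroups might be better.
We are not aware of a superpolynomial lower bound that withstands all of these techniques together.

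\paragraph{Results.}
We formalize the method as a proof system, the \emph{coset calculus} (Section~\ref{sec:calculus}).
A line claims that all isomorphisms in a coset $C$ lie in a smaller coset $D$.
The rules provide
\begin{itemize}
\item both of Luks's recursions, with a free choice of subgroups and free reuse of earlier results,
\item pruning by automorphisms, also if they preserve only the part of the string under inspection,
\item the counting argument of the Weisfeiler--Leman algorithm, on arbitrary auxiliary sets,
\item linear invariants of the strings over any field, and
\item an oracle for every quotient group whose composition factors are alternating or embed in $S_t$, where $t=\lceil n^{9/10}\rceil$.
\end{itemize}
The oracle makes all $\Gam_t$-instances free.
It also replaces the whole combinatorial part of Babai's algorithm, which works inside alternating quotients.
Our main result is the following.

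\begin{theorem}\label{thm:lower}
For every sufficiently large $k$ and $n=2^{k+1}$, there are a group $G\le S_n$ and two binary strings that are not $G$-isomorphic, such that every refutation in the coset calculus has size $n^{\Omega(\log n)}$.
\end{theorem}

The bound matches the running time in \cite{HJ}.
A binary string is a hypergraph with one edge.
So the bound applies to the hypergraph problem of \cite{Neuen} already for $m=1$, and it limits what the calculus can achieve on the question asked there, whether time $n^{(\log d)^{O(1)}}m^{O(1)}$ is possible: the factor depending on $n$ cannot drop to $n^{o(\log n)}$.
Since refutations are nondeterministic, the calculus does not even provide polynomial-size certificates of non-isomorphism.

A lower bound is informative only if the model is strong.
We show that Babai's local certificates can be carried out in the calculus, with the expected result.

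\begin{theorem}\label{thm:upper}
Every negative instance of the String Isomorphism Problem on $n$ points has a refutation of size $n^{O((\log n)^2)}$ in the coset calculus.
\end{theorem}

The instances for Theorem~\ref{thm:lower} are simple to describe.
The strings are the graphs of two polynomials of degree $r+1$ on $\F_2^k$, where $r=\lfloor k/8\rfloor$.
The group applies a linear substitution and adds an arbitrary polynomial of degree at most $r$.
Only the top-degree part of a polynomial matters, and this part is invisible on subspaces of dimension at most $r$.

A short refutation contains few cosets.
We therefore find one linear map $g$ that lies only in those cosets of the refutation whose linear part is almost all of $\GL(k,2)$.
The main step shows that the relevant ones among these cosets also retain all polynomials that vanish on some small subspace.
Such a coset can always correct $g$ on a further small subspace, so no rule ever eliminates $g$.
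The dimensions of these subspaces do not add up along the refutation, because each of them is determined by the group of the current coset.

\paragraph{Applications.}
Because of its oracle, the calculus refutes any pair of non-isomorphic graphs in one step.
So Theorem~\ref{thm:lower} says nothing about graphs directly, and one may hope that graphs avoid our instances.
We show that they do not.
In the \emph{Reed--Muller Equivalence Problem} we are given $1\le r<k$ and the truth tables of $f,f'\colon\F_2^k\to\F_2$, and we ask whether $f+f'\circ g$ has degree at most $r$ for some $g\in\GL(k,2)$.
This is the classification problem for cosets of Reed--Muller codes (see, e.g., \cite{Hou}).
For polynomials of degree $r+1$ it is the equivalence problem for alternating forms of order $r+1$.
When $r$ is proportional to $k$, we know of no algorithm with worst-case running time $2^{o(k^2)}$.

\begin{theorem}\label{thm:graphs}
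An instance of Reed--Muller Equivalence can be transformed into an equivalent instance of GI with $2^{O(k\log(r+1))}$ vertices and maximum degree $O(k2^k)$, in time polynomial in the size of the output.
\end{theorem}

The direct encoding by $r$-tuples of vectors has size $2^{\Theta(rk)}$, which is as large as exhaustive search.
Theorem~\ref{thm:graphs} replaces $r$ by $\log r$.

\begin{corollary}\label{cor:graphs}
If GI is solvable in polynomial time, then Reed--Muller Equivalence is solvable in time $2^{O(k\log k)}$.
If GI is solvable in time $n^{o(\log n/(\log\log n)^2)}$, or in time $\Delta^{o(\log\Delta)}n^{O(1)}$ on graphs of maximum degree $\Delta$, then Reed--Muller Equivalence is solvable in time $2^{o(k^2)}$.
\end{corollary}

\paragraph{Limitations.}
We do not give a faster isomorphism test, and we prove no lower bound for general algorithms.
Theorem~\ref{thm:lower} concerns the calculus.
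Its rules are modeled on the operations of \cite{Luks,Babai,GNS,Neuen,HJ}, but we do not give a line-by-line simulation of these algorithms; Theorem~\ref{thm:upper} is our formal evidence of its strength.
The random forms in our proof may be easy to separate by nonlinear invariants, just as the graphs of \cite{CFI} are easy to separate by Gaussian elimination.
For graphs, our result is a reduction and not an unconditional bound.

\paragraph{Related Work.}
The idea of a global obstruction that can be repaired on every small part is due to Cai, F\"urer and Immerman \cite{CFI}.
Variants of it defeat linear-algebraic and cohomological refinement \cite{DGL,Gk} and resolution with global symmetry \cite{TW}.
Those systems do not compute with arbitrary cosets.
That degree $r+1$ is invisible in dimension $r$ is familiar from low-degree testing \cite{AKKLR}.
Choosing $g$ outside all small cosets is analogous to eliminating wide clauses by a random restriction \cite{BP}.
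Lemma~\ref{lem:wide} plays the role of the support theorem for symmetric circuits \cite{AD}; a related and more general statement about dense subsets of linear groups is proved in \cite{EKL}.
The construction for Theorem~\ref{thm:graphs} halves the degree in the manner of Savitch's theorem \cite{Savitch}.

The usual explanation for the $n^{\log n}$ barrier is group isomorphism.
Its hard cases lead to tensors of order three \cite{GQ}, and they have recently been solved faster \cite{Sun,GIQS,Sun26}.
Theorem~\ref{thm:graphs} shows that GI also contains an equivalence problem for tensors of unbounded order.

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} collects notation and the results we cite.
Section~\ref{sec:calculus} defines the calculus and proves Theorem~\ref{thm:upper}.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:graphs} in Section~\ref{sec:graphs}.

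\section{Preliminaries}\label{sec:prelim}

\subsection{Groups and Strings}

Logarithms are to base $2$.
Permutations and linear maps act on the right.
For $K\le\Sym(\Omega)$ and $W\subseteq\Omega$, we write $K_{(W)}$ for the pointwise stabilizer.
A \emph{coset} is a set $C=K\sigma$, and we write $K_C=K$ for its group.
For strings $x,y\colon\Omega\to\Sigma$ and a $K_C$-invariant \emph{window} $W\subseteq\Omega$, let
\[
\Iso_C^W(x,y)=\{\tau\in C\mid x(p)=y(p^\tau)\text{ for all }p\in W\}.
\]
This set is empty or a coset of $\Aut_K^W(x)=\Iso_K^W(x,x)$.
We write $y_\tau$ for the string $p\mapsto y(p^\tau)$.
The class $\Gam_d$ is closed under subgroups and quotients \cite{Luks}.

The first two results below are used only for the upper bound.

\begin{theorem}[\cite{Cameron,Maroti}]\label{thm:cameron}
A primitive group $P$ of degree at most $n$ has order $n^{O(\log n)}$, or it satisfies $\Alt(m)^h\le P\le\Sym(m)\wr\Sym(h)$ and acts on the $h$-tuples of $j$-subsets of $[m]$, for some $1\le j\le m/2$.
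Every $6$-transitive group of degree $m$ contains $\Alt(m)$.
\end{theorem}

\begin{theorem}[Babai \cite{Babai}]\label{thm:unaffected}
Let $A$ be a permutation group of degree at most $n$, let $q>\max\{8,2+\log n\}$, and let $\varphi\colon A\to\Sym(q)$ have an image containing $\Alt(q)$.
Call a point $p$ \emph{affected} if $\varphi(A_p)\not\ge\Alt(q)$.
Then the image of the pointwise stabilizer of all unaffected points contains $\Alt(q)$.
Inside an affected orbit of length $\ell$, every orbit of $\ker\varphi$ has length at most $\ell/q$.
\end{theorem}

For the lower bound we need four standard facts about linear groups.

\begin{theorem}\label{thm:linear}
The following hold for all sufficiently large $m$.
\begin{enumerate}
\item Every proper irreducible subgroup of $\GL(m,2)$ has order at most $2^{2m^2/3}$ \textup{(by \cite{Asch,Liebeck}; see also \cite{KL})}.
\item The first cohomology of $\GL(m,2)$ vanishes on the natural module and on its dual \textup{\cite{Bell}}.
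\item $\GL(m,2)$ is simple, and its least faithful permutation degree is $2^m-1$ \textup{\cite[Table~5.2.A]{KL}}.
\item For $0<j<m$, the $j$-th exterior powers of the natural module and of its dual are nontrivial and absolutely irreducible \textup{\cite[Section~5.4]{KL}}.
\end{enumerate}
\end{theorem}

\subsection{Polynomials}

Let $V=\F_2^k$.
The degree of a function $V\to\F_2$ is the degree of its multilinear polynomial.
Let $B_r$ be the space of functions of degree at most $r$ that vanish at $0$.
A function $f$ of degree at most $r+1$ has the constant derivative
\[
\omega_f(v_1,\dots,v_{r+1})=\sum_{I\subseteq[r+1]}f\Big(v+\sum_{i\in I}v_i\Big),
\]
which does not depend on $v$.
The map $f\mapsto\omega_f$ is linear, commutes with linear substitutions, and maps $B_{r+1}$ onto the alternating $(r+1)$-linear forms, with kernel $B_r$.
A function sums to zero over every affine subspace whose dimension exceeds its degree.
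Hence, if it vanishes on all but one point of such a subspace, it vanishes on the whole subspace.

\section{A Calculus of Cosets}\label{sec:calculus}

\subsection{The Rules}

Fix an instance $(G,x,y)$ on a set $\Omega$ of size $n$, and let $t=\lceil n^{9/10}\rceil$.
A group is \emph{easy} if each of its composition factors is alternating or embeds in $S_t$.

A \emph{claim} is a triple $(C,W,D)$, where $C\subseteq G$ is a coset, $W$ is a $K_C$-invariant window, and $D\subseteq C$ is a coset or empty.
The claim is \emph{true} if $\Iso_C^W(x,y)\subseteq D$.

\begin{definition}
The \emph{coset calculus} has the following rules.
The conclusion is always a claim $(C,W,D)$, and we write $C=K\sigma$.
\begin{description}
\item[Linear.]
Let $\F$ be a field.
For a string $z$, let $[z]\in\F^{W\times\Sigma}$ be the indicator vector of $\{(p,z(p))\mid p\in W\}$.
Let $E\le E'$ be $K$-submodules of $\F^{W\times\Sigma}$ such that $[x],[y_\sigma]\in E'$ and $K$ induces an easy group on $E'/E$.
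Conclude $(C,W,D)$ if $D$ contains every $\tau\in C$ with $[x]-[y_\tau]\in E$.

\item[Restriction.]
From $(C',W',D')$ with $C\subseteq C'$ and $W'\subseteq W$, conclude $(C,W,D)$ if $C\cap D'\subseteq D$.

\item[Chain.]
From $(C,W,C')$ and $(C',W,D)$, conclude $(C,W,D)$.

\item[Branching.]
Let $K_{(W)}\le K'\le K$.
Take premises $(C_i,W,D_i)$, where each $C_i\subseteq C$ is a coset of $K'$.
Conclude $(C,W,D)$ if every coset of $K'$ in $C$ can be written as $\alpha C_i\beta$ with $\alpha D_i\beta\subseteq D$, where $\alpha\in\Aut_K^W(x)$ normalizes $K'$ and $\beta\in\Aut_{\sigma^{-1}K\sigma}^{W^\sigma}(y)$.

\item[Counting.]
Let $K$ act transitively on a set $A$, and put $C_{a,a'}=\{\kappa\sigma\mid\kappa\in K,\ a^\kappa=a'\}$.
Let $R\subseteq A\times A$ contain a pair $(a,a^\pi)$ for every $\pi\in\Sym(A)$.
From the premises $(C_{a,a'},W,\emptyset)$ for $(a,a')\in R$, conclude $(C,W,\emptyset)$.

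\item[Quotient.]
Let $N\trianglelefteq K$ with $K/N$ easy.
Take premises $(C_i,W,\emptyset)$ with $NC_i=C_i\subseteq C$.
Conclude $(C,W,D)$ if $D\supseteq C\setminus\bigcup_iC_i$.
\end{description}
A \emph{derivation} is a sequence of claims, each following from earlier ones by a rule.
Its \emph{size} is the number of claims plus the sizes of the sets $A$ used for Counting.
A \emph{refutation} is a derivation of $(G,\Omega,\emptyset)$.
\end{definition}

Every rule derives true claims from true claims.
For Branching, note that $\rho\mapsto\alpha\rho\beta$ permutes $\Iso_C^W(x,y)$; the other rules are immediate.
We do not require that the side conditions can be checked efficiently.

Linear with $E=0$ gives the exact answer on every window where $K$ acts as an easy group, and Linear with $E=E'$ gives $(C,W,C)$.
Restriction and Chain give orbit-by-orbit processing.
Restriction also includes free intersection of cosets.
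Branching with $\alpha=\beta=1$ is Luks's reduction to a subgroup, and the general case prunes branches that are equivalent under automorphisms.
Counting, applied to the orbits of the stabilizer of a tuple, is the refinement step of the Weisfeiler--Leman algorithm.
Quotient takes any structure derived on an easy quotient and restricts the coset to its isomorphisms.

\subsection{Refutations of Quasipolynomial Size}

The following proof is Babai's method of local certificates \cite{Babai}, shortened by the oracle.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $F(\ell)$ be the largest size needed to derive $(C,W,\Iso_C^W(x,y))$ when all orbits of $K_C$ on $W$ have length at most $\ell$.
Linear gives $F(\ell)=1$ for $1\le\ell<2$.
We show that $F(\ell)\le n^{O(\log n)}F(\ell/2)$ for $\ell\ge2$, which proves the theorem.

Suppose $O\subseteq W$ is an orbit of $K_C$ with $\Iso_C^O(x,y)\ne C$.
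It suffices to derive some claim $(C,O,D)$ with $D\ne C$ within the stated size.
Indeed, we can then continue with $D$.
After at most $n^2$ such rounds we reach $\Iso_C^W(x,y)$, and Restriction and Chain combine the rounds.
Linear handles $|O|=1$, so let $|O|\ge2$.
After replacing $y$ by $y_\sigma$, we may assume that $C=K$ is a group.

Let $P=K/N$ be a primitive action of $K$ on a system of at least two blocks in $O$.
If $|P|=n^{O(\log n)}$, we branch over the cosets of $N$, whose orbits on $O$ have length at most $\ell/2$.
Otherwise $P$ is of the second type in Theorem~\ref{thm:cameron}.
Put $q=9+\lceil\log n\rceil$.
We may assume $m>q+2$, since otherwise $|P|=n^{O(\log n)}$ again.
As $m^h\le n$, the group $P$ is easy.
It acts on $h$ disjoint copies of $[m]$.
A \emph{test} is a tuple of $q$ distinct points from one copy.
There are $n^{O(\log n)}$ tests.

For a string $z\in\{x,y\}$ and a test $T$, let $A_0$ be the stabilizer in $K$ of the set underlying $T$, and let $W_0=\emptyset$.
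As long as $A_i$ induces at least $\Alt(T)$, let $W_{i+1}\subseteq O$ be the set of points affected by this action, and put $A_{i+1}=\Aut_{A_i}^{W_{i+1}}(z)$.
The windows increase.
Stop when they no longer grow or the group no longer induces at least $\Alt(T)$, and call the last window $W(z,T)$.

Write $(z,T)\approx(z',T')$ if some $\kappa\in K$ maps $T$ to $T'$ and satisfies $z(p)=z'(p^\kappa)$ for all $p\in W(z,T)$.
By induction on $i$, such a $\kappa$ maps the windows and groups constructed for $(z,T)$ to those for $(z',T')$.
So $\approx$ is an equivalence relation.

Let $C_{T,T'}$ be the coset of elements of $K$ that map $T$ to $T'$, and suppose it is nonempty.
Solve the windows $W_1,W_2,\dots$ of $(x,T)$ one after the other, starting from this coset.
When we turn to $W_{i+1}$, the current group is the kernel of the action of $A_i$ on $T$.
By Theorem~\ref{thm:unaffected}, its orbits on $W_{i+1}$ have length at most $\ell/q$.
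Hence, if $(x,T)\not\approx(y,T')$, we derive $(C_{T,T'},O,\emptyset)$ in size $O(n)F(\ell/2)$.
The Quotient rule now gives $(K,O,D)$ for
\[
D=\{\kappa\in K\mid(x,T)\approx(y,T^\kappa)\text{ for all tests }T\},
\]
which is a coset or empty.
If $D\ne K$, we are done.

Suppose $D=K$.
Then $(x,T)\approx(x,T^\kappa)$ for all $T$ and all $\kappa\in K$.
So each even permutation of $T$ is induced by an element of $A_0$ that preserves $x$ on $W(x,T)$, and this element lies in every $A_i$.
Thus the construction stopped because the window did not grow.
The elements of the last group that fix the rest of $O$ pointwise lie in $\Aut_K^O(x)$, and they induce at least $\Alt(T)$ by Theorem~\ref{thm:unaffected}.

Let $A$ be the stabilizer of the first copy of $[m]$ in $\Aut_K^O(x)$.
Two $(q-2)$-tuples that differ in one entry lie in a common test, and $\Alt(q)$ is $(q-2)$-transitive.
So $A$ is $(q-2)$-transitive on this copy and induces at least $\Alt(m)$.
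Let $K'$ be the pointwise stabilizer of the copy in $K$.
It is normalized by $A$, its orbits on $O$ have length at most $\ell/m$, and its cosets form at most $2h$ classes under left multiplication by $A$.
We solve one coset from each class and obtain $(K,O,\Iso_K^O(x,y))$ by Branching.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Throughout this section $k$ is sufficiently large, and
\[
V=\F_2^k,\qquad r=\lfloor k/8\rfloor,\qquad s=\lfloor k/100\rfloor,\qquad B=B_r.
\]
For a subspace $U\le V$, let $B(U)$ consist of the functions in $B$ that vanish on $U$.

\subsection{The Instances}

\begin{lemma}\label{lem:generic}
There are alternating $(r+1)$-linear forms $\omega,\omega'$ on $V$ such that
\begin{enumerate}
\item $\omega\ne\omega'\circ g$ for all $g\in\GL(V)$, and
\item if $\eta\in\{\omega,\omega'\}$, $g\in\GL(V)$, and $\eta\circ g$ agrees with $\eta$ on a subspace $T$ of codimension at most $s$, then $g$ fixes $T$ pointwise.
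\end{enumerate}
\end{lemma}

\begin{proof}
Choose the forms uniformly and independently.
The first property fails with probability at most $2^{k^2-\binom k{r+1}}$.

For the second, fix $T$ and $g$ such that $vg\ne v$ for some $v\in T$.
Choose a linear function $\lambda$ with $\lambda(v)=1$ and $\lambda(vg)=0$, and let $T_0=\{w\in T\mid\lambda(w)=\lambda(wg)=0\}$.
For an alternating $r$-linear form $\theta$ and $\eta=\lambda\wedge\theta$, we have
\[
(\eta+\eta\circ g)(v,w_1,\dots,w_r)=\theta(w_1,\dots,w_r)\qquad\text{for all }w_i\in T_0.
\]
So the linear map $\eta\mapsto(\eta+\eta\circ g)|_T$ has rank at least $\binom{k-s-2}{r}$, which is exponential in $k$.
There are at most $2^{2k^2}$ pairs $(T,g)$, and a union bound finishes the proof.
\end{proof}

Choose $f,f'\in B_{r+1}$ with $\omega_f=\omega$ and $\omega_{f'}=\omega'$.
Let $\Omega=V\times\F_2$, and let $G$ consist of the permutations
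\[
\tau\colon(v,a)\mapsto(vg,\,a+b(v)),\qquad g\in\GL(V),\ b\in B.
\]
We call $\bar\tau=g$ the \emph{linear part} of $\tau$, and we write $\overline K$ for the group of linear parts of $K\le G$.
We identify $B$ with the normal subgroup of elements with trivial linear part.
The strings are
\[
x(v,a)=a+f(v),\qquad y(v,a)=a+f'(v).
\]
The \emph{defect} of $\tau$ is $\Delta_\tau=f+b+f'\circ g\in B_{r+1}$.
We have $x(v,a)=y((v,a)^\tau)$ if and only if $\Delta_\tau(v)=0$, and $\Delta_{b'\tau}=b'+\Delta_\tau$ for $b'\in B$.
By Lemma~\ref{lem:generic}, no defect is identically zero, so the strings are not $G$-isomorphic.

For a window $W$, let $\overline W\subseteq V$ be its projection to $V$.
A \emph{large piece} of $W$ is an affine subspace of $V$ of codimension at most $s$ that has at most one point outside $\overline W$.
Let $W^*$ be the union of $\overline W$ and all large pieces, and let $T(W)$ be the sum of the direction spaces of all large pieces.
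We call $W$ \emph{big} if it has a large piece.
Both $W^*$ and $T(W)$ grow with $W$, and they are invariant under $\overline K$ if $W$ is invariant under $K$.
A function of degree at most $r+1$ that vanishes on $\overline W$ also vanishes on $W^*$.

\begin{lemma}\label{lem:rigid}
Let $W$ be big, let $z\in\{x,y\}$, and let $\alpha\in G$ satisfy $z(p)=z(p^\alpha)$ for all $p\in W$.
Then $\bar\alpha$ fixes $T(W)$ pointwise.
Such elements $\alpha$ have at most $2^{sk}$ different restrictions to $W$.
\end{lemma}

\begin{proof}
Say $z=x$, and let $b$ be the polynomial of $\alpha$.
The function $f+b+f\circ\bar\alpha$ vanishes on $\overline W$ and hence on each large piece.
Taking derivatives shows that $\omega$ and $\omega\circ\bar\alpha$ agree on the direction space of the piece, so Lemma~\ref{lem:generic} applies.
There are at most $2^{sk}$ linear maps that fix $T(W)$ pointwise, and $\bar\alpha$ determines $b$ on $\overline W$.
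\end{proof}

We say that $\tau$ is \emph{$W$-consistent on} a subspace $U$ if $\Delta_\tau$ vanishes on $W^*\cap U$.

\begin{lemma}\label{lem:extend}
Let $U\le U'\le V$ with $\dim U'\le r$.
If $\tau$ is $W$-consistent on $U$, then some element of $B(U)\tau$ is $W$-consistent on $U'$.
\end{lemma}

\begin{proof}
Let $h\colon U'\to\F_2$ be zero on $U$ and equal to $\Delta_\tau$ elsewhere.
Compose $h$ with a linear projection of $V$ onto $U'$.
The result $b$ has degree at most $\dim U'$, so $b\in B(U)$, and $b\tau$ is as required.
\end{proof}

\subsection{Large Subgroups}

\begin{definition}
A group $H\le\GL(V)$ is \emph{wide} if there is a decomposition $V=V_0\oplus V_1$ with $\dim V_1\le s$ such that $H$ contains $\GL(V_0)$, acting trivially on $V_1$.
We fix one such decomposition for each wide group.
A group $K\le G$ is \emph{rich} if $\overline K$ is wide and $B(V_1)\le K$.
In this case we write $U_K=V_1$.
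\end{definition}

Note that $U_K$ depends only on $\overline K$.
We first show that cosets of groups that are not wide are negligible.

\begin{lemma}\label{lem:wide}
Suppose $H\le\GL(V)$ is not wide.
Let $T$ be an $H$-invariant subspace of codimension at most $s$, and let $h\in\GL(V)$.
Then a uniformly random $g\in\GL(V)$ agrees on $T$ with an element of $Hh$ with probability at most $2^{-sk/4}$.
\end{lemma}

\begin{proof}
Put $w=\dim T$, and let $H_T$ be the group induced on $T$.
There are at least $2^{wk}/4$ injective linear maps $T\to V$, so the probability is at most $4|H_T|2^{-wk}$.
Let $m_1,m_2,\dots$ be the dimensions of the composition factors of the $H$-module $T$, and let $m$ be the largest.
Then
\[
\log|H_T|\le\sum_{i\le j}m_im_j\le(w^2+wm)/2.
\]
If $m<k-s$, the probability is at most $4\cdot2^{-w(k-m)/2}\le2^{-sk/4}$.
If $m\ge k-s$ and $H$ induces a proper subgroup of $\GL(m,2)$ on the largest factor, then $\log|H_T|\le w^2-m^2/3$ by Theorem~\ref{thm:linear}, and the bound follows again.

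It remains to exclude that $H$ induces $\GL(Y_2/Y_1)$ for invariant subspaces $Y_1<Y_2$ with $\dim Y_2/Y_1\ge k-s$.
Assume it does.
Write $Y_2=Y_1\oplus V_0$ and $V=Y_2\oplus Y_3$.
Let $L=\GL(V_0)$ act trivially on $Y_1\oplus Y_3$.
Let $H_0\trianglelefteq H$ be the kernel of the action on $Y_1$ and $V/Y_2$.
Its index is at most $2^{s^2}<|L|$, and $L$ is simple, so $H_0$ still induces $\GL(Y_2/Y_1)$.

Let $Q$ be the group of all linear maps that act trivially on $Y_1$, $Y_2/Y_1$ and $V/Y_2$.
Then $H_0Q=Q\rtimes L$.
The subgroup $Z=1+\Hom(V/Y_2,Y_1)$ of $Q$ is central in $Q\rtimes L$.
The quotient $Q/Z$ is abelian, and as an $L$-module it is a direct sum of natural modules and their duals.
Hence the same holds for $M=Q/(Q\cap H_0Z)$.
The image of $H_0Z$ in $M\rtimes L$ is a complement to $M$.
Since $H^1(L,M)=0$, there is $u\in Q$ with $L^u\le H_0Z$.
As $L$ is perfect and $Z$ is central,
\[
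L^u=[L^u,L^u]\le[H_0,H_0]\le H.
\]
So $H$ is wide, a contradiction.
\end{proof}

The next lemma is the key to the proof.
A group with a wide linear part cannot lose just a few of the polynomials, except on its own small subspace.

\begin{lemma}\label{lem:rich}
Let $K\le G$ with $\overline K$ wide.
Suppose $K\cap B(U)$ has index at most $2^{k^2/20}$ in $B(U)$ for some subspace $U$ of dimension at most $3s$.
Then $K$ is rich.
\end{lemma}

\begin{proof}
Let $V=V_0\oplus V_1$ be the decomposition for $\overline K$.
Choose coordinates adapted to it, and identify $V_0^*$ with the linear functions that vanish on $V_1$.
Conjugation in $K$ shows that $K\cap B$ is closed under substitutions from $\GL(V_0)$.

The space $B(V_1)$ is spanned by the monomials of degree at most $r$ that contain a coordinate of $V_0$.
Fix a monomial $\mu$ in the coordinates of $V_1$, possibly $\mu=1$, and put $j=r-\deg\mu\ge2$.
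Consider the $\GL(V_0)$-equivariant linear map
\[
\pi\colon(V_0^*)^{\otimes j}\to B,\qquad\lambda_1\otimes\dots\otimes\lambda_j\mapsto\lambda_1\cdots\lambda_j\,\mu.
\]
Since $\lambda^2=\lambda$, its image contains all spanning monomials whose $V_1$-part is $\mu$.
So it suffices to show that the submodule $M=\pi^{-1}(K\cap B)$ is all of $(V_0^*)^{\otimes j}$.

The functions in $V_0^*$ that vanish on $U$ form a space of dimension at least $k-4s$.
In it, choose subspaces $E_1,E_2$ of dimension $\lceil k/4\rceil$ and independent vectors $\rho_3,\dots,\rho_j$ such that the sum of all these is direct.
Put $\rho=\rho_3\otimes\dots\otimes\rho_j$.
The space $E_1\otimes E_2\otimes\rho$ has dimension greater than $k^2/20$, and $\pi$ maps it into $B(U)$.
Hence $M$ contains a nonzero tensor
\[
\xi=\sum_{i=1}^{e}\lambda_i\otimes\lambda_i'\otimes\rho
\]
in which the $\lambda_i\in E_1$ are independent and the $\lambda_i'\in E_2$ are independent.
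Choose $\zeta\in V_0^*$ outside the span of all the $\lambda_i$, $\lambda_i'$ and $\rho_i$.
Some element of $\GL(V_0)$ sends $\lambda_1$ to $\lambda_1+\zeta$ and fixes the remaining ones of these vectors.
Adding the image of $\xi$ to $\xi$ gives $\zeta\otimes\lambda_1'\otimes\rho\in M$.

This is a pure tensor with independent factors, and $\GL(V_0)$ is transitive on such tensors.
They span $(V_0^*)^{\otimes j}$.
Indeed, given any $\nu_1,\dots,\nu_j$, the inequality $2j\le\dim V_0$ lets us choose $\zeta_1,\dots,\zeta_j$ that are independent modulo the span of the $\nu_i$, and we expand $\bigotimes_i\big(\zeta_i+(\zeta_i+\nu_i)\big)$.
\end{proof}

In particular, every subgroup of $G$ that contains a rich group is rich.

\begin{lemma}\label{lem:easy}
Let $K$ be rich with decomposition $V_0\oplus V_1$, and let $N\trianglelefteq K$ with $K/N$ easy.
Then $\GL(V_0)\le\overline N$ and $B(V_1)\le N$.
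In particular, $N$ is rich.
\end{lemma}

\begin{proof}
A nonabelian composition factor of $K$ has order at most $2^{k^2}$.
If it is alternating, its degree is therefore less than $t$.
So $K/N\in\Gam_t$, and $\overline K/\overline N\in\Gam_t$.
The simple group $\GL(V_0)$ does not embed in $S_t$, because $2^{k-s}-1>t$.
Hence it meets $\overline N$ nontrivially and is contained in $\overline N$.

Now $N$ contains $[B(V_1),N]$, so it contains $b+b\circ h$ for all $b\in B(V_1)$ and $h\in\GL(V_0)$.
Write a spanning monomial of $B(V_1)$ as $\lambda\nu$, where $\lambda$ is a coordinate of $V_0$ that does not occur in $\nu$.
Let $\zeta$ be a coordinate of $V_0$ that does not occur in $\lambda\nu$.
With $b=\zeta\nu$ and the substitution $h\colon\zeta\mapsto\zeta+\lambda$, we get $b+b\circ h=\lambda\nu$.
The last assertion follows from Lemma~\ref{lem:rich}.
\end{proof}

\subsection{A Linear Map That Is Never Eliminated}

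Fix a derivation of size $S\le2^{sk/4-2}$.
For each claim $(C,W,D)$ with a big window, consider $C$ and, if it is nonempty, $D$.
These are at most $2S$ pairs of a coset and a window, and $T(W)$ is invariant under the linear parts of both groups.
By Lemma~\ref{lem:wide} and a union bound, we can fix $g\in\GL(V)$ with the following property.
Call $\tau\in G$ \emph{$W$-admissible} if $\bar\tau$ agrees with $g$ on $T(W)$.
\begin{quote}
(W)\quad Let $(C,W,D)$ be a claim of the derivation with $W$ big, and let $C'\in\{C,D\}$.
If $C'$ contains a $W$-admissible element, then $\overline{K_{C'}}$ is wide.
\end{quote}

\begin{lemma}\label{lem:invariant}
Let $(C,W,D)$ be a claim of the derivation such that $K=K_C$ is rich.
Then there is a subspace $U$ with $\dim U\le s$ and $B(U)\le K$ such that $D$ contains every $\tau\in C$ that is $W$-admissible and $W$-consistent on $U$.
\end{lemma}

\begin{proof}
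We use induction along the derivation.
Let $V=V_0\oplus V_1$ be the decomposition for $\overline K$.
If $\overline W$ contains a point $v_0+v_1$ with $v_0\ne0$, then it contains $v_1+(V_0\setminus\{0\})$, and $W$ is big.
So if $W$ is not big, then $\overline W\subseteq V_1$.
In this case take $U=V_1$.
Every $\tau\in C$ that is $W$-consistent on $U$ lies in $\Iso_C^W(x,y)$, and hence in $D$, because the claim is true.

From now on $W$ is big, and ``admissible'' and ``consistent'' refer to $W$.
Put $U=U_{K_D}$ if $D$ is nonempty and $K_D$ is rich, and $U=U_K$ otherwise.
In both cases $B(U)\le K$.
Let $\tau\in C$ be admissible and consistent on $U$.
It suffices to find $\tau'$ and $U'$ with
\begin{equation}\label{eq:goal}
\tau'\in B(U)\tau,\qquad\dim U'\le3s,\qquad B(U')\tau'\subseteq D.
\end{equation}
Indeed, $\tau'$ is admissible, so $\overline{K_D}$ is then wide by (W).
As $B(U')\le K_D$, Lemma~\ref{lem:rich} shows that $K_D$ is rich.
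Therefore $U=U_{K_D}$, and $\tau\in B(U)\tau'\subseteq D$.

We apply the induction hypothesis in the following form.

\medskip\noindent\emph{Descent.}
Let $(C_1,W_1,D_1)$ be an earlier claim with $W_1\subseteq W$ and $K_{C_1}$ rich.
Let $\tau_1\in C_1$ be admissible and consistent on a subspace $U_1$ with $\dim U_1\le2s$ and $B(U_1)\le K_{C_1}$.
Then there are $U_2\ge U_1$ with $\dim U_2\le\dim U_1+s$ and $\tau_2\in B(U_1)\tau_1$ such that $\tau_2$ is consistent on $U_2$ and $B(U_2)\tau_2\subseteq D_1$.
In particular, $D_1\ne\emptyset$.

To see this, let $U_2$ be the sum of $U_1$ and the subspace provided for the earlier claim, and obtain $\tau_2$ from Lemma~\ref{lem:extend}.
All elements of $B(U_2)\tau_2$ lie in $C_1$, are $W_1$-admissible, and are $W_1$-consistent on $U_2$.

\medskip
We now distinguish the rule by which $(C,W,D)$ was derived.

\medskip\noindent\emph{Case Restriction.}
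The group of the premise $(C',W',D')$ contains $K$, so it is rich.
Descent from $(\tau,U)$ gives $B(U_2)\tau_2\subseteq D'\cap C\subseteq D$, which is \eqref{eq:goal}.

\medskip\noindent\emph{Case Chain.}
Descent from $(\tau,U)$ on the premise $(C,W,C')$ gives $B(U_2)\tau_2\subseteq C'$ with $\dim U_2\le2s$.
By (W) and Lemma~\ref{lem:rich}, the group $K_{C'}$ is rich.
Descent from $(\tau_2,U_2)$ on the premise $(C',W,D)$ gives \eqref{eq:goal}.

\medskip\noindent\emph{Case Branching.}
Let $\alpha$ and $\beta$ be as in the rule.
By Lemma~\ref{lem:rigid}, $\bar\alpha$ fixes $T(W)$ pointwise and $\bar\beta$ fixes $T(W^\sigma)$ pointwise.
Every linear part of an element of $C$ maps $T(W)$ to $T(W^\sigma)$.
So multiplication by $\alpha^{\pm1}$ on the left and $\beta^{\pm1}$ on the right preserves admissibility in $C$.
Since $\tau$ lies in some $\alpha C_i\beta$, the coset $C_i$ contains an admissible element, and $\overline{K'}$ is wide by (W).

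As $K_{(W)}\le K'$, the coset $\alpha C_i\beta$ is determined by $i$, $\alpha|_W$ and $\beta|_{W^\sigma}$.
By Lemma~\ref{lem:rigid},
\[
|K:K'|\le S\cdot2^{2sk}\le2^{k^2/20}.
\]
Hence $K'$ is rich by Lemma~\ref{lem:rich}.

Put $U_1=U+U_{K'}$, and choose $\tau_1\in B(U)\tau$ consistent on $U_1$.
Write $K'\tau_1=\alpha C_i\beta$ with $\alpha D_i\beta\subseteq D$, and let $\rho=\alpha^{-1}\tau_1\beta^{-1}\in C_i$.
Since $\alpha$ and $\beta$ preserve the strings on the windows, $\Delta_{\tau_1}(v)=\Delta_\rho(v\bar\alpha)$ for all $v\in\overline W$, and hence for all $v\in W^*$.
Thus $\rho$ is admissible and consistent on $U_1\bar\alpha$.
Moreover, $B(U_1\bar\alpha)=\alpha^{-1}B(U_1)\alpha\le K'$, because $\alpha$ normalizes $K'$.
Descent gives $\rho_2\in B(U_1\bar\alpha)\rho$ and $U_2$ with $B(U_2)\rho_2\subseteq D_i$.
Then $\tau'=\alpha\rho_2\beta$ lies in $B(U_1)\tau_1\subseteq B(U)\tau$, and
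\[
B(U_2\bar\alpha^{-1})\tau'=\alpha B(U_2)\rho_2\beta\subseteq D.
\]
This is \eqref{eq:goal}.

\medskip\noindent\emph{Case Counting.}
Here $D=\emptyset$, and we show that $\tau$ cannot exist.
Write $\tau=\kappa\sigma$.
For each orbit $O$ of $B(U)$ on $A$, we find $b_O\in B(U)$ such that $(a,a^{b_O\kappa})\notin R$ for all $a\in O$.
The maps $a\mapsto a^{b_O\kappa}$ then combine to a permutation of $A$ that avoids $R$, a contradiction.

If the identity does not work as $b_O$, then $\tau$ lies in a premise coset $C_{a,a^\kappa}$ with $a\in O$.
Its group is the stabilizer $K_a$, so $\overline{K_a}$ is wide by (W).
The stabilizers of the points of $O$ are conjugate under $B(U)$, so they have the same linear parts.
Their index in $K$ is $|A|\le S$.
By Lemma~\ref{lem:rich} they are all rich, with the same subspace $U_{K_a}$.
Choose $b_O$ such that $b_O\tau$ is consistent on $U+U_{K_a}$.
If $(a,a^{b_O\kappa})\in R$ for some $a\in O$, then $b_O\tau$ lies in the coset of a premise with empty conclusion.
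This contradicts Descent.

\medskip\noindent\emph{Case Quotient.}
By Lemma~\ref{lem:easy}, $N$ is rich and contains $B(V_1)$.
Put $U_1=U+V_1$, and choose $\tau_1\in B(U)\tau$ consistent on $U_1$.
Each premise group $K_{C_i}$ contains $N$ and is rich, so Descent shows that $\tau_1\notin C_i$.
Then $N\tau_1$ is disjoint from every $C_i$.
Hence $B(U_1)\tau_1\subseteq N\tau_1\subseteq D$.

\medskip\noindent\emph{Case Linear.}
Let $N$ be the kernel of the action of $K$ on $E'/E$.
By Lemma~\ref{lem:easy}, $\GL(V_0)\le\overline N$ and $B(V_1)\le N$.
Choose $U_1$ and $\tau_1$ as in the previous case, and put $\delta=[x]-[y_{\tau_1}]\in E'$.
We show that $\delta\in E$.
Then again $B(U_1)\tau_1\subseteq N\tau_1\subseteq D$.

Suppose $\F$ has characteristic different from $2$.
The vector $\delta$ is supported over points $v\notin V_1$.
Exchanging $(v,0)$ and $(v,1)$ negates its entries over $v$, and exactly half of the elements of $B(V_1)$ make this exchange.
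So $\sum_{b\in B(V_1)}\delta^b=0$.
Modulo $E$ this sum equals $|B(V_1)|\,\delta$, and hence $\delta\in E$.

Suppose $\F$ has characteristic $2$.
All entries of $\delta$ over a point $v\in\overline W$ equal $\Delta_{\tau_1}(v)$.
If $v_1\in V_1$ and $v_1+V_0$ meets $\overline W$, then $v_1\in W^*$, and so $\Delta_{\tau_1}(v_1)=0$.
Therefore subtracting the function $v_0+v_1\mapsto\Delta_{\tau_1}(v_1)$ does not change $\Delta_{\tau_1}$ on $\overline W$.
The difference has degree at most $r+1$ and vanishes on $V_1$.

Let $Y\le\F^{W\times\Sigma}$ be spanned by the vectors obtained in this way from all functions of degree at most $r+1$ that vanish on $V_1$.
Then $\delta\in Y$.
The elements of $N$ with linear part in $\GL(V_0)$ act on $Y$ through their linear parts.
Filtering by the degree in the coordinates of $V_0$ shows that every composition factor of the $\GL(V_0)$-module $Y$ is an exterior power $\F\otimes\bigwedge^jV_0^*$ with $1\le j\le r+1$.
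None of them is trivial, by Theorem~\ref{thm:linear}.
But the action on $(Y\cap E')/(Y\cap E)$ is trivial.
So this quotient is zero, and $\delta\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose $(G,\Omega,\emptyset)$ has a derivation of size at most $2^{sk/4-2}$.
The group $G$ is rich, so Lemma~\ref{lem:invariant} provides a subspace $U$ for this claim.
Every element of $G$ is $\Omega$-consistent on the zero subspace.
By Lemma~\ref{lem:extend}, some element with linear part $g$ is $\Omega$-consistent on $U$.
It is admissible, so it lies in the empty set, a contradiction.
Finally, $2^{sk/4-2}=2^{\Omega(k^2)}=n^{\Omega(\log n)}$.
\end{proof}

The bound is tight for these instances up to the constant in the exponent.
We can branch over the fewer than $2^{k^2}$ cosets of $B$ and refute each of them by Linear.

\section{From Strings to Graphs}\label{sec:graphs}

We now prove Theorem~\ref{thm:graphs}.
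Let $1\le r<k$ be arbitrary, and let $V=\F_2^k$.
The task is to express the condition $b\in B_r$ by parity constraints that are invariant under $\GL(V)$ and involve few vectors each.
The usual test for degree at most $r$ involves $r+1$ vectors.
With auxiliary variables, $O(\log r)$ vectors suffice.

\subsection{Certifying Low Degree}

Split $[r]$ recursively into two intervals of nearly equal size.
This gives a binary tree of depth $c=\lceil\log r\rceil$ whose leaves are the singletons.
For a node $I$ at depth $h$, let $J_1,\dots,J_h$ be the siblings of the nodes on the path from the root to $I$, the root excluded.
Together with $I$ they partition $[r]$.
For $\bar u\in V^h$ and $v\in V$, let $p_I(\bar u,v)\in V^r$ be the tuple that has the entry $u_j$ on $J_j$ and the entry $v$ on $I$.
If $I$ has the children $I_0$ and $I_1$, then
\begin{equation}\label{eq:halving}
p_{I_0}((\bar u,w),v)=p_{I_1}((\bar u,v),w),\qquad p_I(\bar u,v)=p_{I_0}((\bar u,v),v).
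\end{equation}
Let $P\subseteq V^r$ be the set of all tuples $p_I(\bar u,v)$.
By \eqref{eq:halving}, each of them is of the form $p_i(\bar u,v)$ for a leaf $i$.
So $|P|\le r\,2^{(c+1)k}$.
Call $\beta\colon P\to\F_2$ \emph{locally linear} if $v\mapsto\beta(p_i(\bar u,v))$ is linear for every leaf $i$ and every $\bar u$.

\begin{lemma}\label{lem:local}
The functions $v\mapsto\beta(v,\dots,v)$ with $\beta$ locally linear are exactly the elements of $B_r$.
\end{lemma}

\begin{proof}
Every $r$-linear form restricts to a locally linear function.
Since $\lambda^2=\lambda$ for linear functions $\lambda$, the diagonals of $r$-linear forms include every nonconstant monomial of degree at most $r$.

Conversely, let $\beta$ be locally linear.
We show by induction from the leaves that $v\mapsto\beta(p_I(\bar u,v))$ lies in $B_{|I|}$.
For a leaf this is the definition.
For an inner node, put $h(v,w)=\beta(p_{I_0}((\bar u,w),v))$.
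By induction and \eqref{eq:halving}, the function $h$ lies in $B_{|I_0|}$ for each fixed $w$ and in $B_{|I_1|}$ for each fixed $v$.
Hence $h\in B_{|I_0|}\otimes B_{|I_1|}$.
Therefore $\beta(p_I(\bar u,v))=h(v,v)$ lies in $B_{|I|}$ as a function of $v$.
The root gives the lemma.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Adding constants does not change the answer, so assume $f(0)=f'(0)=0$.
We define a directed graph $X_f$ with colored vertices and arcs; parallel arcs of different colors are allowed.
It has three kinds of vertices, distinguished by their colors.
\begin{enumerate}
\item There is a \emph{tuple vertex} for each $\bar u\in V^j$ with $1\le j\le c+2$, colored by its length.
For $j\ge2$, it has an arc of color $1$ to its prefix of length $j-1$ and an arc of color $2$ to its suffix of length $j-1$.
Each pair $(u,v)$ also has an arc of color $3$ to $u+v$.

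\item There is a \emph{variable vertex} $(p,a)$ for each $p\in P$ and $a\in\F_2$.
Whenever $p=p_i(\bar u,v)$ for a leaf $i$, it has an arc of color $(4,i)$ to the tuple vertex $(\bar u,v)$.
The vertices $((v,\dots,v),f(v))$ with $v\in V$ receive an additional mark.

\item There is an \emph{equation vertex} $(i,\bar u,v,w,a,a')$ for each leaf $i$, each $\bar u$ of the matching length, and all $v,w\in V$ and $a,a'\in\F_2$.
It has arcs of the colors $(5,i)$, $(6,i)$ and $(7,i)$ to
\[
(p_i(\bar u,v),a),\qquad(p_i(\bar u,w),a'),\qquad(p_i(\bar u,v+w),a+a').
\]
\end{enumerate}
The equation vertices are the parity gadgets of \cite{CFI}.
The graph has $O(r\,2^{(c+2)k})$ vertices.
A tuple vertex has degree $O(2^k+r)$, and a variable vertex has degree $O(r2^k)$.

Let $\varphi$ be an isomorphism from $X_f$ to $X_{f'}$.
It induces a permutation $g$ of $V$.
The arcs of colors $1$ and $2$ force $\varphi$ to act on all tuple vertices coordinatewise, and the arcs of color $3$ force $g$ to be linear.
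The arcs of colors $(4,i)$ then show that
\[
\varphi(p,a)=(pg,\,a+\beta(p))
\]
for some function $\beta\colon P\to\F_2$.
The three out-neighbors of an equation vertex carry bits with sum zero, and so do their images.
Hence $\beta$ is locally linear.
The marks give $f(v)+\beta(v,\dots,v)=f'(vg)$ for all $v$.
By Lemma~\ref{lem:local}, $f+f'\circ g\in B_r$.

Conversely, suppose $f+f'\circ g\in B_r$.
By Lemma~\ref{lem:local}, this function is the diagonal of a locally linear $\beta$.
Apply $g$ to all vectors, and add the values of $\beta$ to the corresponding bits of the variable and equation vertices.
This is an isomorphism from $X_f$ to $X_{f'}$.

There are $O(k)$ colors.
The usual gadgets remove colors and directions.
They increase the number of vertices by a factor $2^{O(k)}$ and keep the maximum degree within $O(k2^k)$.
\end{proof}

Corollary~\ref{cor:graphs} follows, since these graphs satisfy $\log n=O(k\log k)$ and $\log\Delta=O(k)$.

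\section{Conclusion}

We have shown that refutations in the coset calculus can require size $n^{\Omega(\log n)}$, which is the running time of the best known algorithm for string isomorphism.
The obstruction is a large linear group acting on polynomials modulo lower degree.
It survives an oracle for all alternating quotients, and it can be encoded in graphs of size $n^{O(\log\log n)}$.

The main open question is algorithmic.
Can equivalence of alternating forms of order $k/8$ on $\F_2^k$ be decided in time $2^{o(k^2)}$?
A positive answer is necessary for string isomorphism in time $n^{o(\log n)}$, and for GI in time $\exp((\log n)^{2-\varepsilon})$.
Such an algorithm would have to use information that the calculus lacks, and polynomial invariants of the forms are a natural candidate.

Two further questions concern our bounds.
Can the graphs in Theorem~\ref{thm:graphs} be made of size $2^{O(k)}$?
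And does a quasipolynomial lower bound hold for graphs in a version of the calculus where the oracle for alternating groups is replaced by Babai's combinatorial partitioning steps?

\end{document}
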